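\documentclass[10pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A Constructive Version of the Guo--Fang--Lu\\ Vector Balancing Theorem for Complex Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem with which Guo, Fang and Lu settled the Koml\'os conjecture states that short vectors can be signed into any symmetric convex body that supports a probability density of small variation in every direction. Up to constants, it contains Banaszczyk's theorem for symmetric bodies. Efficient algorithms are known for special targets, notably the cube and bodies of Gaussian measure $1/2$.

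We give a polynomial time algorithm for \emph{every} body covered by the theorem, when the signs are complex numbers of modulus one. It loses only an absolute constant, uses only a membership oracle, is not told the density, and extends to asymmetric bodies. The unit circle may be replaced by the boundary of a convex polygon, which gives consequences for real colorings. The algorithm is a local search over the convex set of all possible means and Fisher informations of a distribution. Its analysis shows that this set has bounded curvature in most directions. The corresponding problem for signs $\pm1$ remains open.
\end{abstract}

\section{Introduction}

In a vector balancing problem we are given $v_1,\dots,v_n\in\R^d$ and a convex body $K$, and we look for signs $\chi_i$ with $\sum_i\chi_iv_i\in K$. For many years the main general result was the theorem of Banaszczyk~\cite{Ban98}: such signs exist when $\|v_i\|_2\le1/5$ and $K$ has Gaussian measure at least $1/2$. Dadush, Garg, Lovett and Nikolov~\cite{DGLN} took up the problem of finding these signs efficiently when $K$ is an arbitrary body given by an oracle. They reduced it to sampling a subgaussian signed sum, and solved it up to a factor $O(\sqrt{\log n})$. The Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett~\cite{BDGL} removed this factor.

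Gaussian measure is not the final criterion, however. A cube needs side length of order $\sqrt{\log d}$ to have Gaussian measure $1/2$, whereas Koml\'os conjectured that constant side length suffices. Following progress by Bansal and Jiang~\cite{BJ}, the conjecture was proved in 2026 by Guo, Fang and Lu, as a special case of a new general theorem.

\begin{theorem}[Guo, Fang and Lu~\cite{GFL}]
\label{thm:gfl}
Let $K\subseteq\R^d$ be a bounded symmetric convex body that supports a probability density $p$ with
\begin{equation}
\label{eq:tv}
\int|\partial_vp|\le\|v\|_2\qquad\text{for all }v\in\R^d .
\end{equation}
Then for any $v_1,\dots,v_n\in\R^d$ of $\ell_2$ norm at most $1/3$ there is $\chi\in\{-1,1\}^n$ with $\sum_i\chi_iv_i\in K$.
\end{theorem}

The integral in~\eqref{eq:tv} is the total variation of the distributional derivative. The use of such densities goes back to Smirnov and Vershynin~\cite{SV}, who measured them by their Fisher information. Other proofs and refinements are due to Karingula and Lovett~\cite{KL}, Bandeira~\cite{Bandeira} and Ercan~\cite{Ercan}.

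Like Banaszczyk's argument, the proof of Theorem~\ref{thm:gfl} transforms the body once for each vector, and gives no efficient algorithm. The question of~\cite{DGLN} therefore returns for a much larger class of bodies. For the cube, it was answered by Guo, Fang and Lu~\cite{GFL2}; see also~\cite{AS,AC}. Their algorithm builds on work of Guillen and Kobzar~\cite{GK}, who proved the Koml\'os bound for \emph{complex signs}, that is, for coefficients $\chi_i\in\C$ with $|\chi_i|=1$. These methods track the facets of the cube one by one, and do not apply to a body given by an oracle. For such a body one can use the Gram--Schmidt walk, whose guarantee is off by $\sqrt{\log d}$ already for the cube, or iterate partial colorings, which loses $O(\log n)$~\cite{DNTT}. We know of no earlier algorithm with constant loss, for either real or complex signs.

\subsection{Our Results}

We solve the algorithmic problem for complex signs. In order to include asymmetric bodies, we allow a second hypothesis besides~\eqref{eq:tv}. If a random vector $Y$ has density $p$, its \emph{Fisher information} in direction $v$ is $I_Y(v)=4\int(\partial_v\sqrt p)^2$.

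\begin{definition}[Admissible Body]
\label{def:adm}
A convex body $K\subseteq\R^d$ is admissible if one of the following holds:
\begin{enumerate}
\item $K$ satisfies the hypothesis of Theorem~\ref{thm:gfl}.
\item Some random vector $Y\in K$ has mean zero and $I_Y(v)\le\|v\|_2^2$ for all $v$.
\end{enumerate}
\end{definition}

\begin{theorem}[Constructive Balancing with Complex Signs]
\label{thm:complex}
There is an expected polynomial time algorithm which, given $v_1,\dots,v_n\in\C^d$ of $\ell_2$ norm at most $10^{-5}$ and a membership oracle for an admissible body $K\subseteq\C^d=\R^{2d}$, computes $\chi_1,\dots,\chi_n\in\C$ with
\[
|\chi_1|=\dots=|\chi_n|=1\qquad\text{and}\qquad\sum_{i=1}^n\chi_iv_i\in K .
\]
\end{theorem}

The density that makes $K$ admissible is not part of the input. Thus any proof of admissibility, however indirect, now comes with an algorithm. For a concrete example, let $K_1,\dots,K_r$ be any number of symmetric convex bodies, each of Gaussian measure at least $1/2$. Then $12(K_1\times\dots\times K_r)$ is admissible (Lemma~\ref{lem:product}). The case $r=1$ is the setting of Banaszczyk, and the case of intervals is that of Koml\'os. We have not tried to optimize constants.

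\subsubsection{Planar Signs and Real Colorings}

The only feature of complex signs that we use is that they bound a two dimensional convex set. The body enters only through the expectation of its gauge $\|\cdot\|_K$. For a matrix $A$, let $I_Y(A)$ be the sum of $I_Y$ over the columns of $A$.

\begin{theorem}[Planar Signs]
\label{thm:planar}
Let $K\subseteq\R^d$ be a convex body with $0$ in its interior, given by a membership oracle. Let $A_1,\dots,A_n\in\R^{d\times2}$, and let $Q_1,\dots,Q_n$ be discs or convex polygons in $\R^2$ that contain $0$ and lie in the unit disc. Suppose that for every $w\in\R^n_{>0}$ there is a mean zero random vector $Y$ with
\begin{equation}
\label{eq:hyp}
\E\|Y\|_K\le1\qquad\text{and}\qquad\sum_jw_jI_Y(A_j)\le\frac1{8000^2}\sum_jw_j .
\end{equation}
Then points $q_j\in\partial Q_j$ with $\sum_jA_jq_j\in K$ can be computed in expected polynomial time.
\end{theorem}

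Since $Q_j$ need not be centered at $0$, the theorem also rounds from an arbitrary fractional starting point. Squares and triangles give statements about real colorings. Below, $a\preceq b$ means that $b-a$ is a non-negative combination of $v_1,\dots,v_n$. For non-negative vectors this implies the coordinatewise inequality, and for positive semidefinite matrices the semidefinite one.

\begin{corollary}
\label{cor:real}
Let $K\subseteq\R^d$ be admissible and let $v_1,\dots,v_n\in\R^d$ have $\ell_2$ norm at most $10^{-5}$. Each of the following can be computed in expected polynomial time:
\begin{enumerate}
\item For even $n$, a point $x\in[-1,1]^n$ with $\sum_ix_iv_i\in K$ such that every pair $(x_{2j-1},x_{2j})$ has an entry in $\{-1,1\}$.
\item A partition $S_1,S_2,S_3$ of $[n]$ and points $y_1,y_2,y_3\in K$ such that $\sum_{i\in S_k}v_i\preceq\frac23\sum_{i=1}^nv_i+y_k$ for $k=1,2,3$.
\end{enumerate}
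\end{corollary}

\subsubsection{The Algorithm}

We keep a fractional solution $x=(x_1,\dots,x_n)$ with $x_j\in\R^2$. We maintain the invariant that $x$ is the mean of some distribution with two properties: its expected discrepancy $s$ is bounded, and in each block $j$ its Fisher information $u_j$ relative to the Gaussian is small. The distribution itself is never stored. The attainable triples $(x,u,s)$ form a convex set $\D$, whose support function is the lowest eigenvalue of a Schr\"odinger operator with a convex potential. This eigenvalue can be approximated by a logconcave integral, so we can optimize over $\D$.

We give block $j$ a budget for $u_j$ that is a convex quadratic function of $x_j$. Moving $x$ then earns budget at second order. It also costs budget at second order, because $\D$ is curved. Our main estimate, Lemma~\ref{lem:flat}, says that with $m$ blocks remaining, this cost is small on a subspace of dimension $3m/2$. The estimate holds however unevenly the blocks are weighted. Keeping the $m$ budget constraints unchanged at first order takes $m$ linear equations. So $m/2$ directions remain in which we earn more than we pay, and a convex program with a random linear term finds an improving step. When a block reaches the boundary of its planar set, we fix it and pass to a section of the problem. This does not increase the Fisher information of any other block.

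Several ingredients have precedents. Convexity of the lowest eigenvalue along sections is due to Brascamp and Lieb~\cite{BL}, and a form of it is central in~\cite{GFL}. The recentering procedure of~\cite{DGLN} also combines barycenters with passage to sections. Descent along negative curvature is used in~\cite{PV,GFL2}, and random convex programs in~\cite{Rot,ES}. What is new here is the local search over $\D$ and the estimate of its curvature.

\paragraph*{Conclusion and Open Problems}
Over the complex numbers, Theorem~\ref{thm:gfl} is constructive for all convex bodies, up to an absolute constant. We do not obtain this for signs $\pm1$, and that is the main problem left open. With real signs there are $m$ variables and $m$ budget constraints, so our dimension count leaves nothing. In the case of the cube, \cite{GFL2} gains room by removing the dominant entries of each row. We do not know an analogue of this step for a general body.

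\paragraph*{Organization}
Section~\ref{sec:prelims} collects background. Section~\ref{sec:profiles} introduces the set $\D$, and Section~\ref{sec:flat} bounds its curvature. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:planar}. Section~\ref{sec:apps} derives Theorem~\ref{thm:complex} and Corollary~\ref{cor:real}. The appendix shows how to optimize over $\D$.

\section{Preliminaries}
\label{sec:prelims}

\paragraph*{Basic Concepts}
A convex body is a closed convex set with non-empty interior. If $0$ is an interior point of $K$, its gauge is $\|y\|_K=\inf\{t>0:y\in tK\}=\max_{a\in K^\circ}\pr ay$, where $K^\circ$ is the polar body. We write $\poly(\cdot)$ for a quantity bounded by a fixed polynomial in the arguments.

A vector $h\in\R^{2m}$ is divided into blocks $h_1,\dots,h_m\in\R^2$, and $\nabla_j$ is the gradient in block $j$. For $w\in\R^m_{>0}$, let $W$ be the diagonal matrix that multiplies block $j$ by $w_j$, and let $\|h\|_w^2=\pr h{Wh}$.

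\paragraph*{Fisher information}
Whenever we write $I_Y$, we assume that $\sqrt p$ is in the Sobolev space $H^1(\R^d)$. Then $I_Y$ is a quadratic form, and $I_{tY}=t^{-2}I_Y$. If $Y=(Y_1,\dots,Y_r)$ has independent components, then $I_Y(v_1,\dots,v_r)=\sum_iI_{Y_i}(v_i)$.

To pass from~\eqref{eq:tv} to Fisher information we use the reverse Cheeger inequality. For a bounded open set $O$, let $h(O)$ be the infimum of the total variation $\int\|\nabla p\|_2$ over probability densities supported in $O$. By the coarea formula, this is the Cheeger constant of $O$.

\begin{theorem}[\cite{Parini,Brasco}]
\label{thm:cheeger}
The first Dirichlet eigenvalue of the Laplacian on a bounded open convex set $O\subseteq\R^d$ is at most $\frac{\pi^2}4h(O)^2$.
\end{theorem}

\paragraph*{Gaussian measure}
Let $\gamma$ be the standard Gaussian measure on $\R^N$, and write $\|f\|$ for the norm in $L^2(\gamma)$. The space $H^1=H^1(\gamma)$ consists of the functions with $\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2<\infty$. We use the following standard facts; see~\cite{BGL}. The inclusion of $H^1$ in $L^2(\gamma)$ is compact. Integration by parts gives, for $f\in H^1$,
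\begin{equation}
\label{eq:moments}
\int yf^2\,d\gamma=2\int f\nabla f\,d\gamma,\qquad
\int\|y\|_2^2f^2\,d\gamma\le2N\|f\|^2+4\|\nabla f\|^2 .
\end{equation}
The logarithmic Sobolev inequality states that $\int f^2\log|f|\,d\gamma\le\|\nabla f\|^2$ when $\|f\|=1$. Finally, by Pr\'ekopa's theorem, if $\Psi(y,a)$ is jointly convex then $a\mapsto-\log\int e^{-\Psi(y,a)}d\gamma(y)$ is convex.

\paragraph*{Computational Model}
We count oracle calls and arithmetic operations on real numbers, and we allow Gaussian samples. We use two standard randomized algorithms, whose failure probabilities can be made exponentially small.
\begin{enumerate}
\item[(A)] If $\Psi:\R^N\to\R$ is convex and $R$-Lipschitz, then $\int e^{-\Psi}d\gamma$ can be estimated within a factor $2$ with $\poly(N,R)$ operations and evaluations of $\Psi$~\cite{AK,LV}.
\item[(B)] A concave $R$-Lipschitz function on a box in $\R^N$ with side lengths in $[1/R,R]$ can be maximized within additive error $\eta$ with $\poly(N,R,1/\eta)$ operations and evaluations, where each evaluation may have additive error $1/\poly(N,R,1/\eta)$~\cite{BLNR,LSV}.
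\end{enumerate}
Binary search with the membership oracle computes the gauge with exponentially small error. Both algorithms tolerate such errors, so we treat the gauge as exact.

\section{The Convex Set of Profiles}
\label{sec:profiles}

Throughout this section and the next, $V:\R^{2m}\to[0,\infty)$ is convex and $L$-Lipschitz. For $f,g\in H^1$ define
\[
Z(f,g)=\left(\int yfg\,d\gamma,\ \Big(\int\pr{\nabla_jf}{\nabla_jg}\,d\gamma\Big)_{j\in[m]},\ \int Vfg\,d\gamma\right)\in\R^{2m}\times\R^m\times\R .
\]
By~\eqref{eq:moments},
\begin{equation}
\label{eq:bounded}
\|Z(f,g)\|_2\le\poly(m,L,V(0))\,\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
A \emph{state} is a function $f\in H^1$ with $\|f\|=1$. It represents the probability measure $f^2\gamma$. Its \emph{profile} is $z(f)=Z(f,f)$, whose three parts we denote by $x(f)$, $u(f)$ and $s(f)$.

\begin{definition}[Profile Set]
$\D_V$ is the set of points $z=(x,u,s)$ for which there is a state $f$, called a witness, with $x(f)=x$, $u(f)\le u$ and $s(f)\le s$. For $\nu=(\theta,w,\lambda)\in\R^{2m}\times\R^m\times\R$, the energy is $\En_V(\nu)=\inf_{z\in\D_V}\pr\nu z$.
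\end{definition}

By Jensen's inequality, $V(x)\le s$ on $\D_V$. When $m=0$, the function $V$ is a number and $\D_V=[V,\infty)$.

We call $\nu$ \emph{positive} if $w$ and $\lambda$ are positive. In that case $\En_V(\nu)$ is the infimum of $\pr\nu{z(f)}$ over all states, and a state attaining it is a \emph{ground state}. A positive $\nu$ is \emph{$R$-bounded} if $\|\nu\|_2$, $L$, $V(0)$ and all $1/w_j$ are at most $R$. For such $\nu$, Cauchy--Schwarz and~\eqref{eq:moments} bound the terms involving $\theta$ and $\lambda$ by $\poly(m,R)\|g\|\|g\|_{H^1}$. Hence
\begin{equation}
\label{eq:coercive}
\pr\nu{Z(g,g)}\ge\frac1{2R}\|\nabla g\|^2-\poly(m,R)\|g\|^2\qquad\text{for all }g\in H^1 .
\end{equation}

\begin{lemma}
\label{lem:basic}
The following hold:
\begin{enumerate}
\item $\D_V$ is closed and convex.
\item $z\in\D_V$ if and only if $\pr\nu z\ge\En_V(\nu)$ for every positive $\nu$.
\item An $R$-bounded $\nu$ has a non-negative ground state. Moreover $|\En_V(\nu)|\le\poly(m,R)$, and every ground state $f$ has $\|\nabla f\|\le\poly(m,R)$.
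\end{enumerate}
\end{lemma}
\begin{proof}
For states $f,g$ and $t\in[0,1]$, the state $h=((1-t)f^2+tg^2)^{1/2}$ satisfies $\|\nabla_jh\|_2^2\le(1-t)\|\nabla_jf\|_2^2+t\|\nabla_jg\|_2^2$ almost everywhere. This gives convexity.

A bounded sequence $f_k$ in $H^1$ has a subsequence converging to some $f$, weakly in $H^1$ and strongly in $L^2(\gamma)$. Along it, by~\eqref{eq:moments},
\[
\int(1+\|y\|_2)|f_k^2-f^2|\,d\gamma\le\big\|(1+\|y\|_2)(f_k+f)\big\|\cdot\|f_k-f\|\to0 .
\]
So the first and third parts of $Z(f_k,f_k)$ converge to those of $Z(f,f)$, while the second part is lower semicontinuous. This proves that $\D_V$ is closed. Together with~\eqref{eq:coercive} and the bound $\En_V(\nu)\le\pr\nu{z(1)}$, it also proves part 3, since $f$ and $|f|$ have the same profile.

For part 2, let $z\notin\D_V$. Some $\nu$ has $\pr\nu z<\En_V(\nu)$. Its parts $w$ and $\lambda$ are non-negative, because $\D_V$ is closed under increasing $u$ and $s$. Let $\nu_1=(0,\mathbf 1,1)$, so that $\En_V(\nu_1)\ge0$. For $t>0$ the vector $\nu+t\nu_1$ is positive and $\En_V(\nu+t\nu_1)\ge\En_V(\nu)$. Thus it also separates $z$ from $\D_V$ when $t$ is small.
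\end{proof}

We will need to translate states. The state $f^a(y)=f(y-a)e^{\pr ay/2-\|a\|_2^2/4}$ represents the translate of $f^2\gamma$ by $a$. A change of variables and~\eqref{eq:moments} give
\begin{equation}
\label{eq:shift}
x(f^a)=x(f)+a,\qquad u_j(f^a)=\big\|\nabla_jf+\tfrac12a_jf\big\|^2=u_j(f)+\tfrac12\pr{a_j}{x_j(f)}+\tfrac14\|a_j\|_2^2 .
\end{equation}

The next lemma expresses the energy through a logconcave integral. It is a quantitative form of the Feynman--Kac formula, and we prove it in the appendix.

\begin{lemma}
\label{lem:path}
Let $\nu$ be $R$-bounded and let $\Phi(y)=\lambda V(y)+\pr\theta y$. Let $(X_t)$ be the stationary centered Gaussian process in $\R^{2m}$ with $\E X_tX_{t'}^{\mathsf T}=e^{-|t-t'|W}$. For $T\ge1$, an integer $k\ge4T$ and $\rho=T/k$,
\[
\left|\En_V(\nu)+\frac1T\log\E\exp\Big(-\rho\sum_{i=0}^{k-1}\Phi(X_{i\rho})\Big)\right|\le\frac{\poly(m,R)}T+\poly(m,R,T)\sqrt\rho .
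\]
\end{lemma}

This gives the following version of the theorem of Brascamp and Lieb~\cite{BL}, by their argument.

\begin{lemma}[Sections]
\label{lem:section}
Let $V(y,a)$ be non-negative, jointly convex and Lipschitz on $\R^{2m}\times\R^r$, write $V_a=V(\cdot,a)$, and let $\nu$ be positive. Then $a\mapsto\En_{V_a}(\nu)$ is convex. Consequently, if $S$ is an integrable random vector in $\R^r$ and $f_S$ is a state depending on $S$ whose profile $z_{V_S}(f_S)$ with respect to $V_S$ is integrable, then
\[
\En_{V_{\E S}}(\nu)\le\pr\nu{\E\,z_{V_S}(f_S)} .
\]
\end{lemma}
\begin{proof}
By Pr\'ekopa's theorem, the approximation to $\En_{V_a}(\nu)$ in Lemma~\ref{lem:path} is convex in $a$. Let $k\to\infty$ and then $T\to\infty$. The second statement follows from Jensen's inequality and $\En_{V_a}(\nu)\le\pr\nu{z_{V_a}(f_a)}$.
\end{proof}

We apply this twice: to fix a block, and to find a starting point.

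\begin{lemma}[Fixing a Block]
\label{lem:fix}
Let $(x,u,s)\in\D_V$, $j\in[m]$ and $q\in\R^2$. Let $V'$ be obtained from $V$ by setting block $j$ to $q$, and let $x',u'$ be obtained from $x,u$ by deleting block $j$. Then $(x',u',s+L\|q-x_j\|_2)\in\D_{V'}$.
\end{lemma}
\begin{proof}
Let $f$ be a witness and let $S$ be block $j$ of a sample from $f^2\gamma$, so that $\E S=x_j$. Let $f_a$ be the restriction of $f$ to $\{y_j=a\}$, normalized to be a state. By Fubini's theorem, the expected profile of $f_S$ is $z(f)$ with block $j$ deleted. Lemma~\ref{lem:section} and Lemma~\ref{lem:basic} part 2 prove the claim for $q=x_j$. Moving $q$ away from $x_j$ increases $V'$ by at most $L\|q-x_j\|_2$.
\end{proof}

\begin{lemma}[Starting Point]
\label{lem:start}
Under the assumptions of Theorem~\ref{thm:planar}, define $V(y)=\|500\sum_jA_jy_j\|_K$ on $\R^{2n}$. Then $V$ is $n$-Lipschitz and $(0,\frac1{1024}\mathbf 1,1)\in\D_V$.
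\end{lemma}
\begin{proof}
Write $Ay=500\sum_jA_jy_j$. Fix a positive $\nu=(\theta,w,\lambda)$, and let $Y$, with density $p$, satisfy~\eqref{eq:hyp} for this $w$. Let $G\in\R^{2n}$ be an independent standard Gaussian and let $S=Y-AG$, so that $\E S=0$. The pair $(G,S)$ has law $p(a+Ay)\,d\gamma(y)\,da$. Therefore the law of $G$ given $S=a$ is represented by the state $f_a(y)\propto\sqrt{p(a+Ay)}$. With respect to $V(y,a)=\|a+Ay\|_K$, these states satisfy
\[
\E\,x(f_S)=\E G=0,\qquad \E\,u_j(f_S)=\frac{500^2}4I_Y(A_j),\qquad\E\,s(f_S)=\E\|Y\|_K\le1 .
\]
Since $500^2/(4\cdot8000^2)=1/1024$, Lemma~\ref{lem:section} gives $\En_V(\nu)\le\frac1{1024}\sum_jw_j+\lambda$. The second claim follows from Lemma~\ref{lem:basic} part 2.

For the Lipschitz bound, take $Y$ corresponding to $w=\mathbf 1$, and let $a\in K^\circ$. The variable $\pr aY$ has mean zero and is at most $\|Y\|_K$. So $\E|\pr aY|\le2$, and $|\pr aY|<4$ with probability at least $1/2$. Let $\psi$ be truncation to $[-4,4]$. Integration by parts and Cauchy--Schwarz give, for any $v$,
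\[
\tfrac12|\pr av|\le\Big|\int\partial_v\big[\psi(\pr ay)\big]p\,dy\Big|\le4\int|\partial_vp|\le4\sqrt{I_Y(v)} .
\]
Thus $\|v\|_K\le8\sqrt{I_Y(v)}$. As $I_Y(A_j)\le n/8000^2$, we get $V(y)\le\frac12\sqrt n\sum_j\|y_j\|_2\le n\|y\|_2$. Since $V$ is subadditive, it is $n$-Lipschitz.
\end{proof}

\section{An Estimate on the Curvature of the Profile Set}
\label{sec:flat}

We now prove the main estimate. At a boundary point of $\D_V$ where every $u_j$ is small, the mean can be moved in most directions while staying close to the supporting hyperplane. The essential point is that the last inequality in~\eqref{eq:flat} has an absolute constant, even though the weights may differ by polynomial factors.

\begin{lemma}
\label{lem:flat}
Let $\nu=(\theta,w,\lambda)$ be $R$-bounded, and let $z=(x,u,s)$ minimize $\pr\nu\cdot$ over $\D_V$. Suppose that $u_j\le1/256$ for all $j$. Then there are $M\le\poly(m,R)$, a subspace $H\subseteq\R^{2m}$ of dimension at least $3m/2$, and a linear map $\ell:H\to\R^{2m}\times\R^m\times\R$ with the following properties:
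\begin{enumerate}
\item For $k\in H$, the first part of $\ell(k)$ is $k$, $\pr\nu{\ell(k)}=0$, and $\|\ell(k)\|_2\le M\|k\|_2$.
\item For $k\in H$ with $\|k\|_2\le1$, there is a vector $r$ such that
\begin{equation}
\label{eq:flat}
z+\ell(k)+r\in\D_V,\qquad\|r\|_2\le M\|k\|_2^2,\qquad\pr\nu r\le\|k\|_w^2 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a witness for $z$. Since $\nu$ is positive, $z(f)=z$ and $f$ is a ground state. Write $E=\En_V(\nu)$. The quadratic form
\[
B(g)=\pr\nu{Z(g,g)}-E\|g\|^2
\]
is non-negative on $H^1$ and vanishes at $f$. Hence
\begin{equation}
\label{eq:el}
\pr\nu{Z(f,g)}=E\int fg\,d\gamma\qquad\text{for all }g\in H^1 .
\end{equation}
Let $C$ be the covariance matrix of $f^2\gamma$. We will perturb $f$ by the functions $g_\alpha(y)=\pr\alpha{y-x}f(y)$, for $\alpha\in\R^{2m}$. They satisfy
\[
\int fg_\alpha\,d\gamma=0,\qquad\int yfg_\alpha\,d\gamma=C\alpha .
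\]

\paragraph*{Step 1: The cost of a perturbation}
Let $\varphi$ be bounded and Lipschitz. We have the pointwise identity $\pr{\nabla_jf}{\nabla_j(\varphi^2f)}=\|\nabla_j(\varphi f)\|_2^2-f^2\|\nabla_j\varphi\|_2^2$. Taking $g=\varphi^2f$ in~\eqref{eq:el} therefore gives $B(\varphi f)=\int\|\nabla\varphi\|_w^2f^2d\gamma$.

Apply this to the truncations of $\pr\alpha{y-x}$ to $[-t,t]$, as $t\to\infty$. The functions $\varphi f$ converge to $g_\alpha$ in $L^2(\gamma)$, and by~\eqref{eq:moments} and~\eqref{eq:coercive} their $H^1$ norms are at most $\poly(m,R)\|\alpha\|_2$. By the semicontinuity shown in the proof of Lemma~\ref{lem:basic}, we get $g_\alpha\in H^1$ and
\begin{equation}
\label{eq:cost}
B(g_\alpha)\le\|\alpha\|_w^2,\qquad\|g_\alpha\|_{H^1}\le\poly(m,R)\|\alpha\|_2 .
\end{equation}

\paragraph*{Step 2: The covariance is a contraction in the weighted norm}
Keep $w$ and $\lambda$ fixed, and write $E(\theta')=\En_V(\theta',w,\lambda)$. Translating states by $a=2W^{-1}\theta'$ and using~\eqref{eq:shift}, we find
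\[
E(\theta')+\pr{\theta'}{W^{-1}\theta'}=\En_{V(\cdot-a)}(0,w,\lambda).
\]
By Lemma~\ref{lem:section}, the right hand side is convex in $\theta'$. So, for every $\xi\in\R^{2m}$,
\[
E(\theta+t\xi)+E(\theta-t\xi)\ge2E-2t^2\pr\xi{W^{-1}\xi}.
\]
On the other hand, the state proportional to $f\pm tg_\alpha$ has mean $x\pm2tC\alpha+O(t^2)$ as $t\to0$. Using it as a test state gives
\[
E(\theta\mp t\xi)\le E+t^2B(g_\alpha)\mp t\pr\xi x-2t^2\pr\xi{C\alpha}+O(t^3).
\]
Comparing the two displays, $B(g_\alpha)\ge2\pr\xi{C\alpha}-\pr\xi{W^{-1}\xi}$. With $\xi=WC\alpha$ and~\eqref{eq:cost}, this becomes
\begin{equation}
\label{eq:contraction}
\|C\alpha\|_w\le\|\alpha\|_w\qquad\text{for all }\alpha .
\end{equation}

\paragraph*{Step 3: The covariance has large trace}
For each coordinate $i\in[2m]$, integration by parts gives
\[
C_{ii}=\int y_i(y_i-x_i)f^2\,d\gamma=1+2\int(y_i-x_i)f\,\partial_if\,d\gamma\ge1-2\sqrt{C_{ii}/256}.
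\]
Hence $C_{ii}\ge7/8$. The matrix $W^{1/2}CW^{-1/2}$ thus has trace at least $2m-m/4$, so the sum of its $2m$ singular values is at least this large. By~\eqref{eq:contraction}, each of them is at most $1$. It follows that at most $m/2$ of them are smaller than $1/2$. So there is a subspace $F$ of dimension at least $3m/2$ such that
\begin{equation}
\label{eq:lower}
\|\alpha\|_w\le\|2C\alpha\|_w\qquad\text{for all }\alpha\in F .
\end{equation}

\paragraph*{Step 4: Moving the mean}
Let $H=\{2C\alpha:\alpha\in F\}$. By~\eqref{eq:lower}, $\dim H=\dim F$, and each $k\in H$ equals $2C\alpha$ for a unique $\alpha\in F$, with $\|\alpha\|_2\le R\|k\|_2$. Put $g=g_\alpha$ and $\ell(k)=2Z(f,g)$. Part 1 follows from~\eqref{eq:el}, \eqref{eq:bounded} and~\eqref{eq:cost}. The state proportional to $f+g$ has profile $z+\ell(k)+r$, where
\[
r=\frac{Z(g,g)-\|g\|^2\,(z+\ell(k))}{1+\|g\|^2}.
\]
The bound on $\|r\|_2$ follows from~\eqref{eq:bounded} and~\eqref{eq:cost}. Finally, by~\eqref{eq:cost} and~\eqref{eq:lower},
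\[
\pr\nu r=\frac{B(g)}{1+\|g\|^2}\le\|\alpha\|_w^2\le\|k\|_w^2 .\qedhere
\]
\end{proof}

\section{The Rounding Algorithm}
\label{sec:alg}

In this section we prove Theorem~\ref{thm:planar}. The algorithm accesses $\D_V$ through the following subroutine, which is constructed in the appendix.

\begin{lemma}
\label{lem:quad}
Let $G$ be a quadratic polynomial on $\R^{3m+1}$ with coefficients of absolute value at most $R$ and Hessian at least $I/R$. Suppose that $L\le R$ and that $\D_V$ contains a point of norm at most $R$. Then in time $\poly(m,R,1/\eta,\log(1/\eta'))$ we can compute a point which, with probability at least $1-\eta'$, belongs to $\D_V$ and is within distance $\eta$ of the minimizer of $G$ over $\D_V$.
\end{lemma}

\subsection{Algorithm}

We use the parameters
\[
\eps=\frac1{512},\qquad\delta=\frac1{250},\qquad b=1024n+1,\qquad\beta=\frac1{2nb^2},\qquad\Lambda=\frac{8b^5}{\beta^2},
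\]
and a step size $\tau$, which is a sufficiently small inverse polynomial in $n$. Expressions $\poly(n)$ in the proofs of Lemmas~\ref{lem:model} and~\ref{lem:descent} do not depend on $\tau$.

Block $j$ moves in $\delta Q_j$. At any time, $V$ is the function of Lemma~\ref{lem:start} with some blocks fixed, so it is $n$-Lipschitz. We number the remaining, \emph{active}, blocks $1,\dots,m$. The \emph{slacks} and the \emph{potential} of a point $z=(x,u,s)$ are
\[
\sigma_0=2-s,\qquad\sigma_j=\eps+100\|x_j\|_2^2-u_j\quad(j\in[m]),\qquad P(z)=\sum_{j=0}^m\frac1{\sigma_j}.
\]
We call $z$ \emph{valid} if $z\in\D_V$, each $x_j$ is in $\delta Q_j$, all slacks are positive, and $P(z)\le b$. Note that $100\delta^2\le\eps$. So a valid point satisfies
\begin{equation}
\label{eq:valid}
1/b\le\sigma_0\le2,\qquad1/b\le\sigma_j\le2\eps,\qquad0\le u_j\le2\eps-1/b\qquad(j\in[m]),
\end{equation}
and $V(0)\le s+n\|x\|_2\le\poly(n)$.

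At a valid point $z$ we form a convex model of $P$. Let $\omega_j=\sigma_j^{-2}$ for $0\le j\le m$. Define $\|\cdot\|_\omega$ and the diagonal matrix $\Omega$ from $\omega_1,\dots,\omega_m$ as in Section~\ref{sec:prelims}. For a step $\Delta=(h,u',s')$, the first order decreases of the slacks are
\[
e_0(\Delta)=s',\qquad e_j(\Delta)=u'_j-200\pr{x_j}{h_j}\quad(j\in[m]).
\]
For a unit vector $\zeta\in\R^{2m}$, put
\[
N(\Delta)=\Lambda\|e(\Delta)\|_2^2+\|h\|_\omega^2,\qquad G(\Delta)=\pr\omega{e(\Delta)}+N(\Delta),\qquad G_\zeta(\Delta)=G(\Delta)-\tau\pr\zeta{\Omega^{1/2}h}.
\]
The quadratic form $N$ satisfies $\frac13\|\Delta\|_2^2\le N(\Delta)\le\poly(n)\|\Delta\|_2^2$, so Lemma~\ref{lem:quad} applies to $G_\zeta$.

\begin{algorithm}[h]
\caption{Rounding to planar signs}
\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input}: $K$, $A_1,\dots,A_n$ and $Q_1,\dots,Q_n$ as in Theorem~\ref{thm:planar}.
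\State \textbf{Output}: Points $q_j\in\partial Q_j$ with $\sum_jA_jq_j\in K$.
\State Let $V$ be as in Lemma~\ref{lem:start}, and set $z=(x,u,s)=(0,\frac\eps2\mathbf 1,1)$.
\While{some block is active}
\If{an active $x_j$ is within distance $\beta$ of a point $\delta q_j$ with $q_j\in\partial Q_j$}
\State Fix block $j$ of $V$ to $\delta q_j$, delete $x_j$ and $u_j$ from $z$, and add $n\beta$ to $s$.\label{line:fix}
\Else
\State Sample a uniformly random unit vector $\zeta\in\R^{2m}$.
\State Compute $z'\in\D_V$ within distance $\tau^3$ of the minimizer of $G_\zeta(\cdot-z)$ over $\D_V$.\label{line:min}
\State If all $x'_j\in\delta Q_j$, all slacks of $z'$ are positive and $P(z')\le P(z)-\tau^2/400$, set $z=z'$.\label{line:accept}
\EndIf
\EndWhile
\State Return $q_1,\dots,q_n$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We first show that a step on which the model is sufficiently negative decreases the true potential. This is where the convex term $100\|x_j\|_2^2$ pays for the random perturbation.

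\begin{lemma}
\label{lem:model}
Let $z$ be valid, and let $\Delta=(h,u',s')$ satisfy $G_\zeta(\Delta)\le-\tau^2/100$. Then $\|h\|_2\le\beta/2$, all slacks of $z+\Delta$ are at least $1/(2b)$, and $P(z+\Delta)\le P(z)-\tau^2/200$.
\end{lemma}
\begin{proof}
Write $e=e(\Delta)$. Since $G_\zeta(\Delta)\le0$, Cauchy--Schwarz gives
\[
N(\Delta)\le\|\omega\|_2\|e\|_2+\tau\|h\|_\omega\le\big(\|\omega\|_2^2/\Lambda+\tau^2\big)^{1/2}N(\Delta)^{1/2}.
\]
As $\|\omega\|_2^2\le b^5$, we get $N(\Delta)\le\beta^2/8+\tau^2\le\beta^2/4$. So $\|h\|_2$ and $\|e\|_2$ are at most $\beta/2$. In particular $|e_j|\le\sigma_j/4$ and $100\|h_j\|_2^2\le\sigma_j/8$ for $0\le j\le m$, where we set $h_0=0$.

The new slacks are $\sigma_j-t_j$, where $t_j=e_j-100\|h_j\|_2^2$ satisfies $|t_j|\le\sigma_j/2$. We have
\[
\frac1{\sigma_j-t_j}-\frac1{\sigma_j}\le\omega_jt_j+\frac{2t_j^2}{\sigma_j^3},\qquad
\frac{2t_j^2}{\sigma_j^3}\le\frac{4e_j^2+4(100\|h_j\|_2^2)^2}{\sigma_j^3}\le\Lambda e_j^2+50\,\omega_j\|h_j\|_2^2 .
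\]
Summing over $j$,
\[
P(z+\Delta)-P(z)\le G(\Delta)-50\|h\|_\omega^2\le-\frac{\tau^2}{100}+\tau\|h\|_\omega-50\|h\|_\omega^2\le-\frac{\tau^2}{200}.\qedhere
\]
\end{proof}

Next we show that such a step is usually available.

\begin{lemma}
\label{lem:descent}
Let $z$ be valid and $m\ge1$. With probability at least $1/14$ over $\zeta$, there is $\Delta\in\D_V-z$ with $G_\zeta(\Delta)\le-\tau^2/100$.
\end{lemma}
\begin{proof}
Let $\Delta^0$ minimize the unperturbed model $G$ over $\D_V-z$. Let $h^0$ be its first part and let $\nu=\nabla G(\Delta^0)$. By optimality, $z^0=z+\Delta^0$ minimizes $\pr\nu\cdot$ over $\D_V$. Since $G$ is quadratic,
\begin{equation}
\label{eq:expand}
G(\Delta^0+\Delta)=G(\Delta^0)+\pr\nu\Delta+N(\Delta)\qquad\text{for all }\Delta .
\end{equation}
Taking $\Delta=-\Delta^0$ and using $z\in\D_V$, we get $G(\Delta^0)\le-N(\Delta^0)$. Let $\mathcal A$ be the event that $\pr\zeta{\Omega^{1/2}h^0}\ge0$. It has probability at least $1/2$, and on it $G_\zeta(\Delta^0)\le-N(\Delta^0)$. If $N(\Delta^0)\ge\tau$ we are done, so assume that $N(\Delta^0)<\tau$.

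We check that Lemma~\ref{lem:flat} applies at $z^0$. For $\Delta=(h,u',s')$,
\begin{equation}
\label{eq:normal}
\pr\nu\Delta=\sum_{j=0}^mw_je_j(\Delta)+2\pr{\Omega h^0}h,\qquad\text{where }w_j=\omega_j+2\Lambda e_j(\Delta^0).
\end{equation}
So the second and third parts of $\nu$ are $(w_1,\dots,w_m)$ and $w_0$. We have $|w_j-\omega_j|\le2\sqrt{\Lambda\tau}\le1/8$ and $\omega_j\ge1/4$, whence $\omega_j/2\le w_j\le2\omega_j$. Thus $\nu$ is positive and $\poly(n)$-bounded. Also $\|\Delta^0\|_2\le\sqrt{3\tau}\le1/b$. By~\eqref{eq:valid}, the $u$-coordinates of $z^0$ are then at most $2\eps=1/256$.

Let $H$ and $\ell$ be given by Lemma~\ref{lem:flat}, and define
\[
H'=\{k\in H:e_j(\ell(k))=0\text{ for all }j\in[m]\},\qquad\text{so that}\quad\dim H'\ge3m/2-m=m/2 .
\]
Take $k\in H'$ with $\|k\|_\omega\le\tau$, and let $r$ be as in~\eqref{eq:flat}. From $\pr\nu{\ell(k)}=0$ and~\eqref{eq:normal},
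\[
|e_0(\ell(k))|\le2\|h^0\|_\omega\|k\|_\omega/w_0\le16\tau^{3/2}.
\]
Moreover $\|\ell(k)\|_2\le\poly(n)\tau$ and $\|r\|_2\le\poly(n)\tau^2$. Therefore
\[
N(\ell(k)+r)\le\|k\|_\omega^2+\poly(n)\tau^3,\qquad\pr\nu{\ell(k)+r}\le\|k\|_w^2\le2\|k\|_\omega^2 .
\]
The step $\Delta=\Delta^0+\ell(k)+r$ lies in $\D_V-z$. On the event $\mathcal A$, \eqref{eq:expand} gives
\begin{equation}
\label{eq:value}
G_\zeta(\Delta)\le3\|k\|_\omega^2-\tau\pr\zeta{\Omega^{1/2}k}+\poly(n)\tau^3 .
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\Omega^{1/2}H'$, a subspace that does not depend on $\zeta$. The variable $\|\Pi\zeta\|_2^2$ is at most $1$ and has mean at least $1/4$. So it is at least $1/8$ with probability at least $1/7$. This event is invariant under $\zeta\mapsto-\zeta$, and hence it occurs together with $\mathcal A$ with probability at least $1/14$. In that case we choose $k=\frac\tau6\Omega^{-1/2}\Pi\zeta$, and~\eqref{eq:value} becomes
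\[
G_\zeta(\Delta)\le-\frac{\tau^2}{12}\|\Pi\zeta\|_2^2+\poly(n)\tau^3\le-\frac{\tau^2}{96}+\poly(n)\tau^3\le-\frac{\tau^2}{100}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Assume first that the subroutine on line~\ref{line:min} never fails. We claim that $z$ is always valid and that $P$ never increases. The starting point is valid by Lemma~\ref{lem:start}, and line~\ref{line:accept} clearly preserves validity. Line~\ref{line:fix} keeps $z$ in $\D_V$ by Lemma~\ref{lem:fix}. It decreases $\sigma_0$ by $n\beta=1/(2b^2)\le\sigma_0/2$, which increases $1/\sigma_0$ by at most $2n\beta b^2=1$. It also removes from $P$ a term $1/\sigma_j\ge256$. This proves the claim.

When no block is active, validity says that $\|500\sum_jA_j\delta q_j\|_K\le s<2$. As $500\delta=2$, the output satisfies $\sum_jA_jq_j\in K$.

Now consider an execution of line~\ref{line:min}. Every active $x_j$ is at distance more than $\beta$ from the boundary of $\delta Q_j$. By Lemma~\ref{lem:descent}, with probability at least $1/14$ the exact minimizer $z+\Delta$ satisfies the conclusions of Lemma~\ref{lem:model}. Within distance $\tau^3$ of such a point, each block stays in $\delta Q_j$, the slacks are at least $1/(4b)$, and $P$ changes by $O(b^3\tau^3)\le\tau^2/400$. So $z'$ is accepted. Since $0<P\le b$, at most $400b/\tau^2$ steps are accepted, and line~\ref{line:fix} is executed $n$ times. The expected number of iterations is thus at most $T_0=n+5600b/\tau^2$, which is polynomial.

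Finally, we stop a run after $4T_0$ iterations, and let each call of the subroutine fail with probability at most $1/(16T_0)$. By Markov's inequality and the union bound, a run succeeds with probability at least $1/2$. We test its output with the membership oracle, and start again if necessary.
\end{proof}

\section{Admissible Bodies}
\label{sec:apps}

It remains to verify~\eqref{eq:hyp} for admissible bodies. Note that such a body contains $0$ in its interior.

\begin{lemma}
\label{lem:adm}
Let $K\subseteq\R^d$ be admissible, $a_1,\dots,a_k\in\R^d$ and $w\in\R^k_{>0}$. Then there is a mean zero random vector $Y\in K$ with $\sum_iw_iI_Y(a_i)\le16\sum_iw_i\|a_i\|_2^2$.
\end{lemma}
\begin{proof}
This is immediate in the second case of Definition~\ref{def:adm}. So let $K$ be bounded and symmetric, and let $p$ satisfy~\eqref{eq:tv}. We may assume that some $a_i\ne0$. Choose a positive definite matrix $M$ such that $M-\sum_iw_ia_ia_i^{\mathsf T}$ is positive semidefinite and $\tr M\le1.01\sum_iw_i\|a_i\|_2^2$. Let $O$ be the interior of $M^{-1/2}K$, and let $G$ be a standard Gaussian. Transporting $p$ to $O$ shows that
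\[
h(O)\le\int\|M^{1/2}\nabla p\|_2=\sqrt{\frac\pi2}\;\E\int|\partial_{M^{1/2}G}\,p|\le\sqrt{\frac\pi2}\;\E\|M^{1/2}G\|_2\le\sqrt{\frac\pi2\tr M}.
\]
Let $\psi$ be the first Dirichlet eigenfunction of $O$, normalized in $L^2$ and extended by zero. It is even, because $O$ is symmetric. Let $X$ have density $\psi^2$ and put $Y=M^{1/2}X$. Then $Y\in K$ has mean zero, and by Theorem~\ref{thm:cheeger},
\[
\sum_iw_iI_Y(a_i)=4\int\sum_iw_i\pr{\nabla\psi}{M^{-1/2}a_i}^2\le4\int\|\nabla\psi\|_2^2\le\frac{\pi^3}2\tr M\le16\sum_iw_i\|a_i\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} and Corollary~\ref{cor:real}]
Let $c=10^{-5}$, and note that $128c^2\le1/8000^2$. In each of the three cases we apply Theorem~\ref{thm:planar}, using Lemma~\ref{lem:adm} to bound $\sum_jw_jI_Y(A_j)$.

For Theorem~\ref{thm:complex}, let $Q_j$ be the unit disc and let $A_j$ have columns $v_j$ and $\sqrt{-1}\,v_j$. The bound is $32c^2\sum_jw_j$.

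For part 1 of the corollary, let $Q_j=[-1,1]^2/\sqrt2$ and let $A_j$ have columns $\sqrt2\,v_{2j-1}$ and $\sqrt2\,v_{2j}$. The bound is $64c^2\sum_jw_j$, and we output $(x_{2j-1},x_{2j})=\sqrt2\,q_j$.

For part 2, identify $\R^2$ isometrically with the plane of vectors in $\R^3$ whose coordinates sum to zero. Let $Q_j$ be the triangle in which all three coordinates are at least $-1/3$. It lies in the unit disc. Let $A_jq=2q\otimes v_j\in(\R^d)^3$, and take the body $K\times K\times K$. Three independent copies of the vector from Lemma~\ref{lem:adm} give the bound $128c^2\sum_jw_j$. We obtain probability vectors $p_j=q_j+\frac13\mathbf 1$, each with a zero entry, such that
\[
y_k=\sum_j2p_{jk}v_j-\frac23\sum_jv_j\in K\qquad(k=1,2,3).
\]
Place each $j$ in a class $S_k$ for which $p_{jk}\ge1/2$. Then $\sum_{j\in S_k}v_j\preceq\sum_j2p_{jk}v_j$, as required.
\end{proof}

We close with the example from the introduction.

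\begin{lemma}
\label{lem:product}
If $K_1,\dots,K_r$ are symmetric convex bodies, each of Gaussian measure at least $1/2$, then $12(K_1\times\dots\times K_r)$ is admissible.
\end{lemma}
\begin{proof}
A symmetric slab of half-width $2/3$ has Gaussian measure less than $1/2$. So $K_i$ contains the ball of radius $2/3$ about the origin, and $\varphi(y)=\min\{1,\max\{0,2-\|y\|_{K_i}\}\}$ is $\frac32$-Lipschitz. Let $Y_i$ have law proportional to $\varphi^2\gamma$. It is symmetric and lies in $2K_i$. Since $\|\varphi\|^2\ge1/2$,
\[
I_{Y_i}(v)=\frac{4\,\|\partial_v\varphi-\frac12\pr yv\varphi\|^2}{\|\varphi\|^2}\le8\big(\tfrac32+\tfrac12\big)^2\|v\|_2^2=32\|v\|_2^2 .
\]
With the $Y_i$ independent, $Y=6(Y_1,\dots,Y_r)$ satisfies the second condition of Definition~\ref{def:adm}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:path}}

\begin{proof}
The process $(X_t)$ is the Ornstein--Uhlenbeck process with stationary measure $\gamma$ and Dirichlet form $\sum_jw_j\|\nabla_jf\|^2$. Let $\mathcal H$ be the self-adjoint operator on $L^2(\gamma)$ with quadratic form $\pr\nu{Z(f,f)}$. This form is closed and bounded below by~\eqref{eq:bounded} and~\eqref{eq:coercive}, and the lowest eigenvalue of $\mathcal H$ is $E=\En_V(\nu)$. Put $S=\int_0^T\Phi(X_t)\,dt$. The Feynman--Kac formula~\cite{Simon} states that $\E e^{-S}=\int e^{-T\mathcal H}1\,d\gamma$. If $f\ge0$ is a ground state, the spectral theorem therefore gives
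\[
\Big(\int f\,d\gamma\Big)^2e^{-TE}\le\E e^{-S}\le e^{-TE}.
\]
By Jensen's inequality for $f^2\gamma$, the logarithmic Sobolev inequality and Lemma~\ref{lem:basic},
\[
\log\int f\,d\gamma\ge-\int f^2\log f\,d\gamma\ge-\|\nabla f\|^2\ge-\poly(m,R).
\]
Hence $|E+\frac1T\log\E e^{-S}|\le\poly(m,R)/T$.

We now discretize time. Write $\bar t=\rho\lfloor t/\rho\rfloor$ and $\bar S=\int_0^T\Phi(X_{\bar t})\,dt$, which is the sum in the lemma. The function
\[
\psi(r)=\log\E\exp\big(-S+r(S-\bar S)\big)
\]
is convex, and we must bound $|\psi(1)-\psi(0)|$. Both $|\Phi(0)|$ and the Lipschitz constant of $\Phi$ are at most $R^2+R$. So for $|r|\le\rho^{-1/2}$ the exponent is bounded in absolute value by
\[
U=(R^2+R)\int_0^T\Big(1+\|X_t\|_2+\frac{\|X_t-X_{\bar t}\|_2}{\sqrt\rho}\Big)dt .
\]
The vectors $X_t$ and $(X_t-X_{\bar t})/\sqrt\rho$ are centered Gaussians with covariances at most $I$ and $2RI$. Jensen's inequality in $t$ and Cauchy--Schwarz thus give $\log\E e^U\le M$ for some $M=\poly(m,R,T)$. It follows that $-M\le-\E U\le\psi(r)\le M$ whenever $|r|\le\rho^{-1/2}$. Since $\rho^{-1/2}\ge2$, convexity gives
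\[
|\psi(1)-\psi(0)|\le\frac{2M}{\rho^{-1/2}-1}\le4M\sqrt\rho .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quad}}

\begin{proof}
Since $V(x)\le s$ on $\D_V$, the assumptions give $V(0)\le R+R^2$.

We first show how to evaluate the energy. In Lemma~\ref{lem:path}, the vector $(X_{i\rho})_{i<k}$ is the image of a standard Gaussian in $\R^{2mk}$ under an explicit linear map of norm at most $\sqrt k$. So algorithm (A) estimates the expectation in that lemma within a factor $2$. We take $T$, and then $k$, to be large polynomials. This evaluates $\En_V$ at any $R'$-bounded point within additive error $t$, in time $\poly(m,R',1/t)$.

Let $z^*$ minimize $G$ over $\D_V$ and let $\nu^*=\nabla G(z^*)$. Both have norm at most $\poly(m,R)$. For any $\nu$, let $z_\nu$ be the unconstrained minimizer of $G-\pr\nu\cdot$, which is an explicit affine function of $\nu$. The dual function
\[
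F(\nu)=\En_V(\nu)+G(z_\nu)-\pr\nu{z_\nu}
\]
is concave. From $\En_V(\nu)\le\pr\nu{z^*}$ and strong convexity,
\begin{equation}
\label{eq:dual}
F(\nu)\le G(z^*)-\frac1{2R}\|z_\nu-z^*\|_2^2 .
\end{equation}
Moreover $F(\nu^*)=G(z^*)$, because $z^*$ minimizes $\pr{\nu^*}\cdot$ over $\D_V$. In particular the second and third parts of $\nu^*$ are non-negative.

Let $\nu_1=(0,\mathbf 1,1)$ and $0<t<1/2$. The point $(1-t)\nu^*+t\nu_1$ lies in an explicit box in which all coordinates are at most $\poly(m,R)$ in absolute value and $w_j,\lambda\ge t$. By concavity, the value of $F$ at this point is at least $G(z^*)-t\cdot\poly(m,R)$. By Lemma~\ref{lem:basic}, $|F|\le\poly(m,R,1/t)$ within distance $t/2$ of the box, so $F$ is $\poly(m,R,1/t)$-Lipschitz on the box. Algorithm (B) therefore finds $\nu$ with $F(\nu)\ge G(z^*)-t\cdot\poly(m,R)$. By~\eqref{eq:dual}, $\|z_\nu-z^*\|_2\le\sqrt t\cdot\poly(m,R)$.

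Finally, translate a witness for $z^*$ so that its mean is the first part of $z_\nu$. By~\eqref{eq:shift} and the Lipschitz bound, this changes its profile by at most $\sqrt t\cdot\poly(m,R)$. So adding $\sqrt t\cdot\poly(m,R)$ to the $u$- and $s$-coordinates of $z_\nu$ gives a point of $\D_V$. For $t=\eta^2/\poly(m,R)$, this point is within distance $\eta$ of $z^*$.
\end{proof}

\end{document}
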